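\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mn}{\mathcal{M}_{nn}}
\newcommand{\mpp}{\mathcal{M}_{pp}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\tn}{\tau_{nn}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}{Definition}

\title{A Short Proof of Rapid Mixing for $k$-Class Biased Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Markov chain on permutations of $n$ elements that picks two adjacent elements $a$ and $b$ and puts $a$ first with probability $p_{a,b}$. Miracle and Streib proved that it mixes in time $O(n^{2k+6}\log k)$ when these probabilities are weakly monotone, depend only on a partition of the elements into $k$ classes, and favor the smaller of two classes by a constant factor. We give a short, elementary proof of their theorem. It yields the bound $O(n^7\log n)$ for every $k\le n$ and does not use monotonicity.

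The proof is a direct canonical path argument. We turn one permutation into another by sliding each element to the left once, in order of class, and we bound the congestion using the generating function for integer partitions.
\end{abstract}

\section{Introduction}

The nearest-neighbor chain $\mn$ generates a random permutation by repeatedly choosing two adjacent elements $a,b$ and placing $a$ first with probability $p_{a,b}=1-p_{b,a}$. Its mixing time is $\Theta(n^3\log n)$ when every $p_{a,b}$ equals $1/2$~\cite{wilson}, and $\Theta(n^2)$ when $p_{a,b}=p>1/2$ for all $a<b$~\cite{BBHM}. Motivated by self-organizing lists, Fill~\cite{fill} conjectured that the unbiased chain has the smallest spectral gap among all monotone parameter sets with $p_{a,b}\ge1/2$ for $a<b$. Bhakta et al.~\cite{bmrs} showed that the condition $p_{a,b}\ge 1/2$ alone does not guarantee rapid mixing.

Much of the work on this problem concerns \emph{bounded $k$-classes}. Here the elements fall into $k$ ordered classes, swaps within a class are unbiased, and swaps between classes favor the smaller class by a factor of at least $\gamma>1$. Haddadan and Winkler~\cite{HW} treated a family with three classes. Miracle and Streib~\cite[Theorem~8]{MS} then bounded the mixing time of every weakly monotone bounded $k$-class with $k\ge2$ by
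\begin{equation}\label{eq:MS}
\tn(\epsilon)=O\left(n^{2k+6}\ln(k/\epsilon)\right).
\end{equation}
Their proof combines generalized exclusion processes, iterated decomposition, and comparison with a chain that makes long-range swaps. With a new decomposition theorem, Miracle, Streib and Streib~\cite{MSS} removed $k$ from the exponent when every class has size at least a large constant times $\log n$. At the other extreme, when every class is a singleton, Gheissari, Lee and Vigoda~\cite{GLV} obtained the sharp order $\Theta(n^2)$ without monotonicity, using spatial mixing and a multiscale recursion.

The simplest earlier route to \eqref{eq:MS} that we know is the solution of Fill's conjecture by Greaves and Zhu~\cite{GZ}. They show that the spectral gap is at least $(1-2m\cos(\pi/n))/(n-1)$, where
\[
m^2=\max_{a<b<c}\ \left(p_{a,b}\,p_{b,c}\,p_{c,a}+p_{c,b}\,p_{b,a}\,p_{a,c}\right).
\]
Weak monotonicity gives $m\le1/2$,\footnote{Let $r,s,t\ge 0$ denote $2p_{a,b}-1$, $2p_{b,c}-1$, $2p_{a,c}-1$. The quantity being maximized is $(1+rs-rt-st)/4$, and weak monotonicity gives $t\ge r$ or $t\ge s$. By contrast, $p_{a,b}=p_{b,c}=0.9$ and $p_{a,c}=0.6$ give $m>1/2$. This example is allowed in Theorem~\ref{thm:main}.} and hence a gap of $\Omega(n^{-3})$. Their argument starts from the exact spectrum of the three-element chain. It converts this into a bound on the angle between neighboring projection operators, and assembles the angles using the least eigenvalue of a tridiagonal matrix. For fixed $m>1/2$ and large $n$ it gives no bound.

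\medskip
\textbf{\underline{Our Main Result}.}
We prove that every bounded $k$-class satisfies
\[
\tn(\epsilon)=O\left(n^7\ln n\,\ln(2/\epsilon)\right),
\]
with a constant that depends only on $\gamma$ (Theorem~\ref{thm:main}). Since $2k+6\ge10$, this implies \eqref{eq:MS}. The number and sizes of the classes are arbitrary, and no monotonicity is needed. The probabilities may also approach or equal $1$, whereas the proof in~\cite{MS} treats the largest bias as a constant. We have aimed for a short argument rather than a small exponent: the bounds of~\cite{GLV} and~\cite{GZ} are sharper than ours in their respective settings.

\medskip
\textbf{\underline{Techniques}.}
To travel from $x$ to $y$, we take the elements out of $x$ in order of class and insert them into a growing prefix that is ordered as in $y$. After each insertion we are at a \emph{hybrid}, which lists the small elements as in $y$ and then the large elements as in $x$. The key point is that if $x$ and $y$ are independent stationary samples, then the law of each hybrid is at most a constant times the stationary distribution. This follows from one injection into pairs of integer partitions. A union bound then controls the congestion. There is no induction or decomposition, no eigenvalue is computed, and no earlier result about shuffles or exclusion processes is used.

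Several ingredients are borrowed. Canonical paths, and the device of pairing a hybrid with a complementary configuration, are due to Jerrum and Sinclair~\cite{JS}; we use the Cauchy--Schwarz form of the method from~\cite{DS,sinclair}. Paths that never drop below the weight of their lighter endpoint are used in~\cite{bmrs,MS}. Encoding two-type arrangements by partitions, or staircase walks, is classical, and is applied to biased chains in~\cite{GRS,HW}. Lemma~\ref{lem:shuffle} is close to the fact, proved for singleton classes in~\cite{GLV}, that the $t$ smallest elements fill the first $t$ positions with constant probability. What we believe to be new is the choice of paths and the bound on hybrids (Lemma~\ref{lem:hybrid}).

\section{The Markov Chain $\mn$}\label{sec:prelim}

Let $n\ge2$. We write a permutation $\sigma$ of $[n]$ as the list $\sigma(1),\ldots,\sigma(n)$. For $A\subseteq[n]$, let $\sigma_A$ be the sublist of elements that belong to $A$, and let $uv$ denote the concatenation of lists $u$ and $v$. Fix probabilities $\p=\{p_{a,b}\}_{a\neq b}$ in $[0,1]$ with $p_{a,b}+p_{b,a}=1$.

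\vspace{.1in}
\noindent{\bf One step of $\mn$ from the permutation $\sigma$}
\begin{itemize}
\item Pick $i$ uniformly from $\{1,\ldots,n-1\}$, and let $a=\sigma(i)$ and $b=\sigma(i+1)$.
\item Swap $a$ and $b$ with probability $p_{b,a}$. With the remaining probability, stay at $\sigma$.
\end{itemize}

\begin{Definition}
Split $[n]$ into consecutive intervals $C_1,\ldots,C_k$, called classes, and write $C(a)=i$ for $a\in C_i$. We call $\p$ a \emph{bounded $k$-class with bias $\gamma>1$} if
\begin{enumerate}
\item $p_{a,b}$ depends only on $C(a)$ and $C(b)$ (so it equals $1/2$ when $C(a)=C(b)$), and
\item $p_{a,b}\ge\gamma\, p_{b,a}$ whenever $C(a)<C(b)$.
\end{enumerate}
\end{Definition}

\noindent We assume this throughout. Weak monotonicity, which we do not assume, asks in addition that $p_{a,b}$ be nondecreasing in $b$ on the range $a<b$, or else nonincreasing in $a$ on that range.

The transition matrix $P$ of $\mn$ is in detailed balance with
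\begin{equation}\label{eq:pi}
\pi(\sigma)=\frac1Z\prod_{i<j}p_{\sigma(i),\sigma(j)},
\end{equation}
which we call the \emph{weight} of $\sigma$. The normalizing constant $Z$ is positive because the identity contributes a positive term. Also $Z\le1$, because $Z$ consists of some of the terms in the expansion of $\prod_{a<b}(p_{a,b}+p_{b,a})$. Relabeling elements within a class preserves $\pi$.

Let $d(t)$ be the maximum over $x$ of the total variation distance between $P^t(x,\cdot)$ and $\pi$. It is nonincreasing in $t$, and the \emph{mixing time} $\tn(\epsilon)$ is the least $t$ with $d(t)\le\epsilon$. We use the textbook bound on $d(t)$ in terms of the spectral gap.

\begin{theorem}[{see \cite[Chapters 12 and 13]{LP}}]\label{thm:standard}
Let $P$ be a finite Markov chain with nonnegative eigenvalues, reversible with respect to $\pi$, and suppose $\pi_*=\min_x\pi(x)>0$. If every real function $f$ satisfies
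\begin{equation}\label{eq:poincare}
\Var_\pi f\le \frac R2\sum_{z,w}\pi(z)P(z,w)\bigl(f(z)-f(w)\bigr)^2,
\end{equation}
then the spectral gap is at least $1/R$, and $d(t)\le e^{-t/R}/\pi_*$.
\end{theorem}

Until Section~\ref{sec:truncate} we assume that $0<p_{a,b}<1$ for all $a\ne b$, so that $\pi_*>0$. For a fixed $i$, a step of $\mn$ resamples two entries from $\pi$ given all the others. Thus $P$ is an average of conditional expectations, and its eigenvalues are nonnegative.

\section{Interleavings Have Bounded Total Weight}\label{sec:shuffle}

The bias enters through one constant. Summing over all integer partitions $\lambda$, including the empty one, and writing $|\lambda|$ for the sum of the parts, we set
\[
K=\sum_\lambda\gamma^{-|\lambda|}=\prod_{j\ge1}\frac1{1-\gamma^{-j}}<\infty .
\]

A \emph{cut} is a pair $(A,B)$ with $B=[n]\setminus A$ and $C(a)\le C(b)$ for all $a\in A$ and $b\in B$. At most one class meets both $A$ and $B$. We call it the \emph{split class} $D$, and put $D=\emptyset$ if there is none.

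\begin{Lemma}\label{lem:shuffle}
Let $(A,B)$ be a cut with split class $D$, and let $u,v,\rho$ be orderings of $A,B,D$. Then
\[
\pi\{\sigma:\ \sigma_A=u,\ \sigma_B=v,\ \sigma_D=\rho\}\le K^2\,\pi(uv).
\]
\end{Lemma}

\begin{proof}
Take $\sigma$ in this set. For $a\in A\setminus D$, let $\lambda_a$ be the number of elements of $B$ that precede $a$. For $b\in B\setminus D$, let $\mu_b$ be the number of elements of $A\cap D$ that follow $b$. The $\lambda_a$ are nondecreasing along $u$ and the $\mu_b$ are nonincreasing along $v$. So these two sequences are determined by the partitions $\lambda$ and $\mu$ formed by their nonzero terms.

The map $\sigma\mapsto(\lambda,\mu)$ is injective. Indeed, the elements of $B$ preceding $a\in A\setminus D$ are the first $\lambda_a$ entries of $v$, the elements of $A\cap D$ following $b\in B\setminus D$ are the last $\mu_b$ entries of $u_{A\cap D}$, and every other pair is ordered by $u$, $v$ or $\rho$.

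By \eqref{eq:pi}, the ratio $\pi(\sigma)/\pi(uv)$ is the product of $p_{b,a}/p_{a,b}$ over the pairs $a\in A$, $b\in B$ in which $b$ precedes $a$. Pairs inside $D$ contribute $1$. There are $|\lambda|+|\mu|$ other such pairs, and each has $C(a)<C(b)$. Hence $\pi(\sigma)\le\gamma^{-|\lambda|-|\mu|}\pi(uv)$. Now sum over $\lambda$ and $\mu$.
\end{proof}

\section{Hybrids Have Bounded Density}\label{sec:hybrid}

Given permutations $x$ and $y$, list the elements as $a_1,\ldots,a_n$ in increasing order of class, \emph{breaking ties by their order in $x$}. For $0\le t\le n$, let $A_t=\{a_1,\ldots,a_t\}$ and $B_t=[n]\setminus A_t$. This is a cut, and it depends only on $x$. The $t$th \emph{hybrid} of $x$ and $y$ is
\[
h_t=y_{A_t}\,x_{B_t}.
\]
Thus $h_0=x$ and $h_n=y$. Figure~\ref{fig:hybrids} gives an example.

\begin{figure}[ht]
\centering
\begin{tabular}{c|ccccccc}
$t$ & 0&1&2&3&4&5&6\\ \hline
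$a_t$ & &1&4&2&3&6&5\\
$h_t$ & $|461253$ & $\mathbf{1}|46253$ & $1\mathbf{4}|6253$ & $\mathbf{2}14|653$ & $21\mathbf{3}4|65$ & $2134\mathbf{6}|5$ & $2\mathbf{5}1346|$
\end{tabular}
\caption{The hybrids of $x=461253$ and $y=251346$ for the classes $\{1\}$, $\{2,3,4\}$, $\{5,6\}$. The bar separates $A_t$ from $B_t$, and $a_t$ is in bold.}\label{fig:hybrids}
\end{figure}

\begin{Lemma}\label{lem:hybrid}
If $x$ and $y$ are independent samples from $\pi$, then $\Pr[h_t=z]\le K^4\pi(z)$ for all $t$ and $z$.
\end{Lemma}

\begin{proof}
Write $z=uv$, where $u$ has length $t$, and let $A$ and $B$ be the sets of entries of $u$ and $v$. We may assume that $(A,B)$ is a cut, since otherwise the probability is zero. Let $D$ be its split class and let $N=\binom{|D|}{|A\cap D|}$. By independence,
\[
\Pr[h_t=z]=\Pr[A_t=A,\ x_B=v]\cdot\Pr[y_A=u].
\]
If $A_t=A$, the tie-breaking rule means that $A\cap D$ precedes $B\cap D$ in $x$, so $x_A$ and $x_B$ determine $x_D$. For $y$, the lists $y_A$ and $y_B$ leave $N$ possibilities for $y_D$. Letting $u'$ and $v'$ range over the orderings of $A$ and $B$, we get from Lemma~\ref{lem:shuffle}
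\[
\Pr[A_t=A,\ x_B=v]\le K^2\sum_{u'}\pi(u'v),
\qquad
\Pr[y_A=u]\le NK^2\sum_{v'}\pi(uv').
\]
By \eqref{eq:pi} we have $\pi(u'v)\pi(uv')=\pi(uv)\pi(u'v')$, since both sides consist of the same factors. Therefore
\[
\Pr[h_t=z]\le K^4\pi(z)\cdot N\sum_{u',v'}\pi(u'v').
\]
The last sum is the stationary probability that the first $t$ entries form the set $A$. Relabeling within $D$ preserves $\pi$ and carries $A$ to $N$ different sets, so this probability is at most $1/N$.
\end{proof}

\section{$\mn$ Mixes Rapidly for Any Number of Classes}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\gamma>1$ there is a constant $c$ such that, for every bounded $k$-class with bias $\gamma$ and every $0<\epsilon<1$,
\[
\tn(\epsilon)\le\lceil c\,n^7\ln n\rceil\,\lceil\log_2(1/\epsilon)\rceil .
\]
In particular, $\tn(\epsilon)=O(n^{2k+6}\ln(k/\epsilon))$ for $k\ge2$.
\end{theorem}

\noindent We first bound the spectral gap and then pass to the mixing time.

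\subsection{From Hybrids to the Spectral Gap}

\begin{Lemma}\label{lem:gap}
The chain $\mn$ satisfies \eqref{eq:poincare} with $R=2K^4n^5$.
\end{Lemma}

\begin{proof}
\textbf{The paths.} The hybrids $h_{t-1}$ and $h_t$ agree once $a_t$ is deleted. The position of $a_t$ is at least $t$ in $h_{t-1}$ and at most $t$ in $h_t$. So we can pass from $h_{t-1}$ to $h_t$ by sliding $a_t$ to the left, one swap at a time. Doing this for $t=1,\ldots,n$ gives a path from $x$ to $y$ of length at most $n^2$. Each element slides only once, so no directed transition is repeated.

During its slide, $a_t$ first passes elements of $B_t$, which cannot lower the weight. It then passes elements of $A_{t-1}$, which cannot raise the weight. Hence every permutation on the slide has weight at least $\min\{\pi(h_{t-1}),\pi(h_t)\}$.

\textbf{The congestion.} Let $x$ and $y$ be independent samples from $\pi$. Fix a transition $(z,w)$ with $z\neq w$, let $a$ be the element that it moves to the left, and put $\delta=\min\{\pi(z),\pi(w)\}$. Let $S$ be the set of permutations of weight at most $\delta$ that agree with $z$ once $a$ is deleted. Then $|S|\le n$. If the path uses $(z,w)$, it does so during the slide of $a$, and the lighter endpoint of that slide is a hybrid in $S$. By Lemma~\ref{lem:hybrid},
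\[
\Pr[\text{the path uses }(z,w)]\le\sum_{t=0}^n\Pr[h_t\in S]\le(n+1)\,nK^4\delta\le 2K^4n^3\,\pi(z)P(z,w).
\]
For the last step, note that one of $P(z,w)$ and $P(w,z)$ is at least $1/(2(n-1))$, so detailed balance gives $\delta\le2(n-1)\pi(z)P(z,w)$. Finally, by Cauchy--Schwarz along the path,
\[
\Var_\pi f=\frac12\,\mathbb{E}\bigl(f(x)-f(y)\bigr)^2
\le\frac{n^2}{2}\sum_{z,w}\Pr[\text{the path uses }(z,w)]\,\bigl(f(z)-f(w)\bigr)^2 .
\]
The last two displays give \eqref{eq:poincare}.
\end{proof}

\subsection{From the Spectral Gap to the Mixing Time}\label{sec:truncate}

If every $p_{a,b}$ is at least $\eta>0$, then $\pi_*\ge\eta^{n^2}$ because $Z\le1$. Theorem~\ref{thm:standard} and Lemma~\ref{lem:gap} then give
\begin{equation}\label{eq:decay}
d(t)\le\eta^{-n^2}\exp\left(-\frac{t}{2K^4n^5}\right).
\end{equation}
For constant $\eta$, as in the proof in~\cite{MS}, this already yields $\tn(\epsilon)=O(n^7+n^5\ln(1/\epsilon))$. To cover all probabilities in $[0,1]$, we round the extreme ones.

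\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\lceil cn^7\ln n\rceil$ and $\eta=1/(8T)$. Choose $c=c(\gamma)$ so large that, for all $n\ge2$, we have $\eta\le1/(1+\gamma)$ and the right side of \eqref{eq:decay} is at most $1/8$ at $t=T$. This is possible because $T/(2K^4n^5)\ge cn^2\ln n/(2K^4)$, while $n^2\ln(1/\eta)\le n^2(\ln(16c)+8\ln n)$ for $c\ge1$.

Replace each $p_{a,b}$ by the nearest point of $[\eta,1-\eta]$. The result is again a bounded $k$-class with bias $\gamma$. By \eqref{eq:decay}, after $T$ steps the rounded chain is within $1/8$ of its own stationary distribution. From a common start, the original and rounded chains can be coupled to separate with probability at most $\eta$ per step, and so with probability at most $1/8$ by time $T$.

Thus every row of $P^T$ is within $1/4$ of one fixed distribution, and any two rows are within $1/2$ of each other. Two copies of $\mn$ can therefore be coupled to meet with probability at least $1/2$ in each block of $T$ steps, and to stay together afterwards. Starting one copy from $\pi$ gives $d(jT)\le2^{-j}$ for all $j$.
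\end{proof}

\section{Particle Processes and Trees Mix Rapidly}

Miracle and Streib also bound the mixing times of two related chains. The first is the particle process $\mpp$, in which elements of the same class are indistinguishable; their bound is $O(n^{2k+4}\ln(1/\epsilon))$~\cite[Corollary~9]{MS}. The second is $\mn$ with a bounded $k$-league structure. There the $p_{a,b}$ are read from a tree of degree at most $k$, and $p_{a,b}\ge\gamma\,p_{b,a}$ for all $a<b$; their bound is $O(n^{2k+11}\ln(n/\epsilon))$~\cite[Theorem~11]{MS}. Both results follow from Theorem~\ref{thm:main}, again without monotonicity.

\begin{Corollary}
The chain $\mpp$ for a bounded $k$-class, and the chain $\mn$ for a bounded $k$-league structure, have mixing time $O(n^7\ln n\,\ln(2/\epsilon))$. The constant depends only on $\gamma$.
\end{Corollary}

\begin{proof}
Replacing each element by its class maps $\mn$ to $\mpp$, and applying a map cannot increase total variation distance. A bounded $k$-league structure is a bounded $n$-class in which every class is a singleton.
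\end{proof}

\end{document}
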